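\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}(2)}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Highly saturated circle packings]{Shift defects and the optimal density rate for highly saturated circle packings in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the least density of an $n$-saturated packing of the plane by congruent discs differs from $\pi/\sqrt{12}$ by a quantity of exact order $n^{-1/2}$. This order is attained by periodic arrays of small shift defects in the hexagonal lattice. The proof combines a rigidity estimate with a calibration, which also shows that a single small shift defect is completely saturated.
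\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
We determine how far from optimal a packing of the plane by congruent discs can be, if it cannot be improved by moving a given number of its discs.

The notion of local optimality that we use is due to G.~Fejes T\'oth, G.~Kuperberg and W.~Kuperberg \cite{FKK}. A packing is {\it $n$-saturated} if no $n-1$ of its members can be replaced by $n$ members, and it is {\it completely saturated} if this holds for every $n$. We refer to \cite{FKK,Bow} for the existence of completely saturated packings of general bodies, and to \cite{Ku} for related notions. Let $\Delta_n$ be the infimum of the densities of the $n$-saturated circle packings. The convergence of $\Delta_n$ to the optimal density $\pi/\sqrt{12}$ is studied in \cite[Section 6]{FKK}. Emptying a region that contains fewer than $n$ discs and refilling it with the hexagonal lattice gives $\pi/\sqrt{12}-\Delta_n\le Cn^{-1/2}$. To our knowledge, it was not known whether this is the true rate. The purpose of this paper is to prove that it is.

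For the opposite inequality one needs a packing that wastes a large area, but in which no rearrangement of $n$ discs makes room for one more. The discs that are moved may form a set of any shape, and their new positions need not resemble a lattice. Moreover, free space can be concentrated to a surprising extent. G.~Kuperberg, K.~Kuperberg and W.~Kuperberg \cite{KKK} proved that a gap along a lattice line, however narrow, can be widened by finitely many moves until an additional disc fits.

We therefore work with {\it shift defects}. Here one half of the hexagonal packing slides along a row while remaining in contact with the other half, so that a strip of rhombi opens between them. The same strips appear in Moln\'ar's packings of a parallel strip (see \cite{Fu}) and in the periodic packings of \cite{CD}. Whether the packing with one shift defect is completely saturated is a question of \cite{FKK}, which motivated \cite{KKK}. In Theorem \ref{teo:single} we show that the answer is positive for all sufficiently small shifts. We then place a shift of fixed small size every $L$ rows, which lowers the density by an amount of order $1/L$. Our main result, Theorem \ref{teo:main}, states that this packing is $n$-saturated for $n\le cL^2$, and hence that
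\[
c\,n^{-1/2}\le \frac{\pi}{\sqrt{12}}-\Delta_n\le C\,n^{-1/2}\qquad\textrm{for every }n\ge1 .
\]

We now outline the argument. We regard a competing packing as a crystal with defects, whose energy is the excess area of its Delaunay triangles. A triangle that is close to a lattice triangle carries a strain and a displacement. The displacement is defined only modulo the lattice, so that dislocations are allowed. To each periodic function of the displacement we associate a vector field whose divergence is controlled by the excess area. For a suitable function the total divergence is at most the total excess area, with equality on the shift defect; this is the calibration. No such function works for all the defects of the array at once, because merging two shifts saves area. We thus have to change the calibration inside each grain. The cost of this change is paid through a rigidity estimate, Theorem \ref{teo:rig}, and it is only there that the bound $n\le cL^2$ is needed.

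Several of our tools have classical origins. The lower bound for the area of Delaunay triangles is a standard proof of Thue's theorem (see \cite{CW}). The use of a divergence as a certificate of minimality is in the spirit of \cite{ABDM}. The exact nonlinear identity behind our vector fields comes from the averaging principle of rigidity theory, by which the difference of two isometric configurations is an infinitesimal motion of their mean (see \cite{Po}). Theorem \ref{teo:rig} is a nonlinear counterpart, in the presence of defects, of the Korn--Sobolev inequality of Strauss \cite{St}. Its proof uses an interaction estimate of the type introduced by Glimm \cite{Gl} and Bony \cite{Bo} (see also \cite{Se}). All the estimates that we need are proved below.

The calibration is perturbative, and we do not decide whether large shift defects are completely saturated. Nor do we determine whether $\sqrt n\,(\pi/\sqrt{12}-\Delta_n)$ has a limit.

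\vskip10pt
{\bf Notation:} Discs have diameter one, and a packing is identified with the set $X\subset\R^2$ of its centers. We write $|E|$ for the area of $E$, $p\wedge q:=p_1q_2-p_2q_1$ for $p,q\in\R^2$, and $t_+:=\max\{t,0\}$ and $\|t\|:=\dist(t,\frac12\Z)$ for $t\in\R$. We set
\[
h:=\tfrac{\sqrt3}{2},\qquad a:=(h,\tfrac12),\qquad b:=(-h,\tfrac12),\qquad d:=a+b=(0,1),\qquad \nu:=(-\tfrac12,h).
\]
The hexagonal lattice is $\Lambda:=\Z a+\Z b$. Its unit vectors are $\pm a,\pm b,\pm d$, and their scalar products with the elements of $\Lambda$ lie in $\frac12\Z$. Moreover $a\cdot\nu=0$ and $b\cdot\nu=d\cdot\nu=h$. The letters $c,C$ denote positive universal constants, whose values may vary. Dependence on the size $\ep$ of the shift is shown by a subscript. We always assume that $\ep$ is smaller than a universal constant.

\section{The single shift defect}
In this section we construct the calibration and apply it to one shift defect.

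\subsection{Description of the problem}\label{sub:descr}
For $\ep>0$ let
\[
b_\ep:=\Big(-\sqrt{1-(\tfrac12+\ep)^2},\ \tfrac12+\ep\Big),\qquad j:=b_\ep-b .
\]
Thus $|b_\ep|=1$, $j\cdot d=\ep$ and $j\cdot\nu>0$. The packing with one shift defect is
\[
X_\ep:=\{pa+qb\,:\,p,q\in\Z,\ q<0\}\cup\{pa+qb+j\,:\,p,q\in\Z,\ q\ge0\}.
\]
Its points are the vertices of a tiling of the plane by unit rhombi. Those in one row, the {\it shift rhombi}, have sides $a,b_\ep$, and all the others have sides $a,b$. For a unit rhombus $Q$ we set $w(Q):=|Q|-h$. Cutting the rhombi along their short diagonals gives the Delaunay triangulation of $X_\ep$. As $\ep$ is small, the closed circumdisc of each triangle has radius less than one and contains no other point of $X_\ep$.

Let now $X$ be any {\it saturated} packing, that is, one to which no point can be added. We fix a Delaunay triangulation of $X$. Its triangles have circumradius less than one. Hence their sides have length in $[1,2)$ and their angles lie in $(30^\circ,120^\circ)$. We define the {\it excess area} and the {\it stretch} of a triangle $T$ by
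\[
w(T):=|T|-\tfrac{\sqrt3}{4},\qquad \sigma(T):=(\textrm{length of the longest side of }T)-1 .
\]
If $\gamma$ is the largest angle of $T$ and $l_1,l_2$ are the lengths of the adjacent sides, then $|T|=\frac12l_1l_2\sin\gamma$, so that $w(T)\ge0$. The excess area is small also when $\gamma$ is close to $120^\circ$, and the next lemma removes this degeneracy.

\begin{lemma}\label{lem:W}
By transferring excess area between adjacent triangles of stretch larger than $\frac12$, one obtains numbers $W(T)$ such that $W(T)\ge c\,\sigma(T)$ for every $T$. In particular, $W(T)=w(T)$ if $\sigma(T)\le\frac12$.
\end{lemma}
\begin{proof}
If $\gamma\le100^\circ$, then $w(T)\ge c\big((l_1-1)+(l_2-1)+(\gamma-60^\circ)\big)\ge c\,\sigma(T)$. Call $T$ {\it flat} if $\gamma>100^\circ$. The longest side of a flat triangle has length larger than $\frac32$. By the Delaunay property, the triangle $T'$ across that side has opposite angle at most $80^\circ$. If $T'$ is not flat, then $w(T')\ge c\,\sigma(T')\ge c/2$. If $T'$ is flat, then the common side is adjacent to its largest angle, and $|T'|\ge\frac34h$. In both cases $w(T')\ge c_0$ for a universal $c_0>0$. It suffices to let each flat triangle take $c_0/6$ from the corresponding $T'$.
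\end{proof}

We next express saturation in terms of $W$. Write $X^0:=X_\ep$. We call $X$ an {\it $n$-competitor} for $X^0$ if $X$ is a saturated packing and
\[
\#(X^0\setminus X)\le n-1,\qquad \#(X\setminus X^0)>\#(X^0\setminus X).
\]
If $X^0$ is not $n$-saturated, an $n$-competitor is obtained by replacing $n-1$ points by $n$ and then saturating. Since $X^0$ is saturated, each point of $X\setminus X^0$ lies within distance one of $X^0\setminus X$. Hence the symmetric difference of $X$ and $X^0$ has at most $Cn$ points. A triangle of $X^0$ whose closed circumdisc avoids these points is also a triangle of $X$. Therefore the {\it new} triangles of $X$, namely those which are not triangles of $X^0$, are at most $Cn$ in number and have total area at most $Cn$.

Let $\Omega$ be a finite union of rhombi of $X^0$ containing the $10$-neighborhood of the new triangles. Each additional interior vertex adds two triangles to a triangulation of $\Omega$. The transfers of Lemma \ref{lem:W} involve only new triangles. Thus every $n$-competitor satisfies
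\begin{equation}\label{count}
\sum_{T\subset\Omega}W(T)\le\sum_{Q\subset\Omega}w(Q)-h ,
\end{equation}
where $T$ runs over the triangles of $X$ and $Q$ over the rhombi of $X^0$.

\subsection{Strains and fluxes}
Let $X$ be a saturated packing, and fix a small universal constant $\delta>0$. A triangle $T$ of $X$ is {\it aligned} if it is the image of a unit triangle of $\Lambda$ under an affine map whose linear part $G_T$ satisfies $|G_T-\Id|\le3\delta$. Each side vector $\ell$ of $T$ then has a {\it label} $\ell^0$, which is the unit vector of $\Lambda$ nearest to it, and $G_T\ell^0=\ell$. In particular $G_T$ is unique. Moreover $\dist(G_T,\SO)\le C\sigma(T)$. We set
\[
\chi_T:=\min\big\{1,\,(2-|G_T-\Id|/\delta)_+\big\}
\]
if $T$ is aligned, and $\chi_T:=0$ otherwise.

Let $T,T'$ be adjacent, with $\chi_T>0$ and $\sigma(T)+\sigma(T')\le c$. Then $T'$ is aligned and
\begin{equation}\label{jumpG}
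|G_T-G_{T'}|\le C(\sigma(T)+\sigma(T')).
\end{equation}
Indeed, the two matrices are within $C\sigma(T)$ and $C\sigma(T')$ of rotations, and they agree on a unit vector. It follows that for all adjacent triangles
\begin{equation}\label{jumpchi}
|\chi_T-\chi_{T'}|\le C(\sigma(T)+\sigma(T')).
\end{equation}

On an aligned triangle we define the {\it displacement} $u:T\to\R^2/\Lambda$ as the affine map with gradient $\Id-G_T^{-1}$ such that $u(p)=p$ modulo $\Lambda$ at the vertices $p$. For $e\in\{a,b,d\}$ we set
\[
u_e:=u\cdot e\in\R/\tfrac12\Z,\qquad M_T:=\tfrac12(\Id+G_T^{-1}),\qquad z_e:=(\operatorname{adj}M_T)\,e,\qquad A_e(T):=|T|\,\nabla u_e\cdot z_e ,
\]
where $\operatorname{adj}M:=(\det M)M^{-1}$. The flux of $z_e$ through a side $\ell$ is
\begin{equation}\label{sideflux}
z_e\wedge\ell=e\wedge M_T\ell=e\wedge\tfrac12(\ell+\ell^0).
\end{equation}
Hence both $u$ and the normal component of $z_e$ are continuous across the common side of two aligned triangles. We choose $\delta$ so small that on every aligned triangle $\sigma(T)\le\frac12$, $|z_e-e|\le\frac1{100}$, and the oscillation of (a real lifting of) $u_e$ is at most $\frac14$.

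We abbreviate $A:=A_d$. This is the signed area of the image of $T$ under $x\mapsto((M_Tx)_1,u_d(x))$. Writing $G=G_T$, we find
\begin{equation}\label{wA}
w(T)=\tfrac{\sqrt3}{4}(\det G-1),\qquad A(T)=\tfrac{\sqrt3}{8}\big(\det G-1+G_{22}-G_{11}\big).
\end{equation}
The key point is that $A$ vanishes for every $G\in\SO$. The same formula holds for $A_a$ and $A_b$ in rotated coordinates, and so
\begin{equation}\label{Asigma}
|A_e(T)|\le C\sigma(T).
\end{equation}
Set $\sigma_e:=|Ge|-1\ge0$. Differentiating \eqref{wA} at the identity gives
\begin{equation}\label{lin}
w-\tfrac23A=\tfrac{\sqrt3}{6}(\sigma_a+\sigma_b)+\mathcal N(G),
\end{equation}
where $\mathcal N$ is smooth, vanishes on $\SO$ and has zero differential at $\Id$. Consequently
\begin{equation}\label{N}
|\nabla\mathcal N(G)|\le Cr,\qquad |\mathcal N(G)|\le Cr\,\sigma(T)\qquad\textrm{if }|G-\Id|\le r .
\end{equation}

Given a $\frac12$-periodic Lipschitz function $F$, we define the vector field
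\[
v_e[F]:=\chi_T\,F(u_e)\,z_e\qquad\textrm{on each triangle }T,
\]
with the value $0$ if $\chi_T=0$, and we abbreviate $v[F]:=v_d[F]$. Its distributional divergence is a measure. It has a part inside the triangles, and a part on the sides across which $\chi$ jumps. We assign each open side to the adjacent triangle of larger stretch, breaking ties arbitrarily. We denote by $\hat T$ the union of the interior $\mathring T$ with the sides assigned to $T$. Let $\langle F'\rangle_T$ be the mean of $F'(u_e)$ over $T$. By \eqref{jumpchi} and \eqref{Asigma},
\begin{equation}\label{div}
\begin{aligned}
&\Div v_e[F](\mathring T)=\chi_T\langle F'\rangle_T\,A_e(T),\qquad
|\Div v_e[F]|(\hat T\setminus\mathring T)\le C\sigma(T)\sup|F|,\\
&|\Div v_e[F]|(\hat T)\le C\sigma(T)\,(\sup|F|+\sup|F'|).
\end{aligned}
\end{equation}
We shall also use the following elementary fact. The values of an affine function with oscillation $\omega>0$ on a triangle are distributed with a probability density not exceeding $2/\omega$.

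\subsection{Complete saturation}
The main result of this section is the following.

\begin{theorem}\label{teo:single}
There is $\ep_0>0$ such that $X_\ep$ is completely saturated for every $0<\ep\le\ep_0$.
\end{theorem}

To prove it, we look for $F$ such that $\Div v[F]$ is bounded by $W$, with equality on $X_\ep$. We first isolate the triangles on which this bound can be nearly sharp. Let $I$ be an interval of length $r\le\ep$, and let $F$ be a $\frac12$-periodic Lipschitz function with
\begin{equation}\label{class}
|F|\le2\ep,\qquad -2\ep\le F'\le\tfrac23,\qquad F'\le0\ \textrm{ outside }I+\tfrac12\Z .
\end{equation}
We say that $T$ is {\it critical} for $F$ if $\Div v[F](\mathring T)>\frac12W(T)$.

\begin{lemma}\label{lem:crit}
Let $F$ satisfy \eqref{class}.
\begin{itemize}
\item[(i)] If $T$ is not critical, then $\Div v[F](\hat T)\le\frac34W(T)$.
\item[(ii)] If $T$ is critical, then $|G_T-\Id|\le Cr$, the range of $u_d$ on $T$ meets $I+\frac12\Z$, $A(T)>0$, and $\Div v[F](\hat T)=\langle F'\rangle_T\,A(T)$.
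\end{itemize}
\end{lemma}
\begin{proof}
Statement (i) follows from \eqref{div} and Lemma \ref{lem:W}, since $\ep$ is small.

Let $T$ be critical. Then it is aligned, $W(T)=w(T)$ and $|A(T)|\le Cw(T)$. As $F'\ge-2\ep$, we must have $A(T)>0$ and $\langle F'\rangle_T\ge c$. In particular the range of $u_d$ meets $I+\frac12\Z$. Let $\omega\le\frac14$ be the oscillation of $u_d$ on $T$. The range meets only one translate of $I$, so that $c\le\langle F'\rangle_T\le 2r/\omega$. Thus $|\nabla u_d|\le C\omega\le Cr$, and
\[
\sigma(T)\le Cw(T)\le CA(T)\le Cr .
\]
Hence $G_T$ is within $Cr$ of a rotation. The second row of $\Id-G_T^{-1}$ is $\nabla u_d$, so this rotation is within $Cr$ of the identity. In particular $\chi_T=1$. If $T'$ is adjacent to $T$ and $\sigma(T')\le\sigma(T)$, then $\chi_{T'}=1$ by \eqref{jumpG}. Therefore the sides assigned to $T$ carry no divergence.
\end{proof}

The {\it partner} of a critical triangle $T$ is the triangle $T'$ across its side with label $\pm d$. We denote by $T^*$ the triangle that has this side as base, lies on the same side of it as $T$, and has two legs of length one. The matrices $G_T$ and $G_{T^*}$ agree on $d$, and
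\begin{equation}\label{star}
|G_T-G_{T^*}|\le C(\sigma_a+\sigma_b)\le Cr ,
\end{equation}
where $\sigma_a,\sigma_b$ refer to $T$. If $I=[0,\ep]$, Lemma \ref{lem:crit} shows that $u_d$ has real liftings on $T$ and on $T^*$ which agree on the base and satisfy
\begin{equation}\label{K0}
|u_d|\le\tfrac12K_0\,\ep .
\end{equation}
Here $K_0\ge1$ is a universal constant, which we now fix.

If $T'$ is critical too, then $T^*\cup(T')^*$ is a unit rhombus. On rhombi the relation between $w$ and $A$ is explicit. For $|t|$ small set
\[
l(t):=\sqrt{1-(\tfrac12+t)^2},\qquad k(t):=\frac{h-l(t)}{t}=\frac{1+t}{h+l(t)} .
\]
Then $k$ is smooth, $k(0)^2=\frac13$, and $\kappa:=k(0)k'(0)=\frac49$.

\begin{lemma}\label{lem:rhombus}
Let $Q$ be the rhombus with sides $(l(s),\frac12+s)$ and $(-l(t),\frac12+t)$, and let $A(Q)$ be the sum of the (equal) values of $A$ on its two halves. Then $w(Q)=\big(1-k(s)k(t)\big)A(Q)$.
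\end{lemma}
\begin{proof}
The map $x\mapsto((M_Tx)_1,u_d(x))$ sends the two sides to $\big(\frac12(h+l(s)),s\big)$ and $\big(-\frac12(h+l(t)),t\big)$. Thus $2A(Q)=t(h+l(s))+s(h+l(t))$. The two expressions for $k$ give
\[
2k(s)k(t)A(Q)=(1+s)(h-l(t))+(1+t)(h-l(s)).
\]
Subtracting, we get $(1-k(s)k(t))A(Q)=l(s)(\frac12+t)+l(t)(\frac12+s)-h=w(Q)$.
\end{proof}

The next lemma provides the profile of $F'$. Let $\psi(t):=\frac1{12}-(t-\frac12)^2$. This function has mean zero on $[0,1]$, is at least $-\frac16$ there, and is negative outside $[0,1]$.

\begin{lemma}\label{lem:profile}
There are $\eta\in(0,\frac\kappa2]$, $K>0$ and $c_1>0$ with the following property. Let $\Gamma:=\eta\psi$ on $[0,1]$ and $\Gamma:=K$ on $\R\setminus[0,1]$. Then, for $|y|,|\alpha|,|\beta|\le K_0$,
\begin{equation}\label{profile}
\int_0^1\!\!\int_0^1\Gamma(y+\alpha s+\beta t)\ud s\ud t\ge\kappa(\alpha+\beta-1)+c_1\big(|\alpha+\beta-1|+\min\{|\alpha|,|\beta|\}\big).
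\end{equation}
\end{lemma}
\begin{proof}
We may assume $|\beta|\le|\alpha|$. We regard $Y:=y+\alpha s+\beta t$ as a random variable on the unit square. Its range is an interval of length $\lambda:=|\alpha|+|\beta|$ centered at $\mathbb EY$. We take $c_1:=\eta/48$. The function $t\mapsto\kappa(t-1)+c_1|t-1|$ is increasing and $\alpha+\beta\le\lambda$. Hence the right-hand side of \eqref{profile} is at most
\[
R:=2\kappa(\lambda-1)_+-\tfrac\kappa2(1-\lambda)_++c_1|\beta| .
\]
If $\lambda\le\frac12$, then $R\le-\kappa/8\le-\eta/6\le\mathbb E\,\Gamma(Y)$.

Let $\lambda>\frac12$, so that $|\alpha|\ge\frac14$. Set
\[
\rho:=|\mathbb EY-\tfrac12|,\qquad \tau:=(\rho+\tfrac\lambda2-\tfrac12)_+,\qquad P:=\mathbb P(Y\notin[0,1]).
\]
Thus the range of $Y$ sticks out of $[0,1]$ by $\tau$ on at least one side. We have $\lambda-1\le2\tau$ and $\rho\le\tau+\frac12(1-\lambda)_+$. Since $\lambda$ and $\rho$ are bounded in terms of $K_0$,
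\[
\mathbb E\,\psi(Y)=\frac{1-\lambda^2}{12}+\frac{|\alpha\beta|}{6}-\rho^2\ge\frac{|\beta|}{24}-C_1\big(\tau+(1-\lambda)_+\big)
\]
for a universal $C_1\ge1$. We fix $\eta:=\kappa/(2C_1)$. As $\mathbb E\,\Gamma(Y)\ge\eta\,\mathbb E\,\psi(Y)+KP$, we obtain
\[
\mathbb E\,\Gamma(Y)-R\ge KP+c_1|\beta|-5\kappa\tau .
\]
This is nonnegative if $5\kappa\tau\le c_1|\beta|$. In the opposite case, observe that $Y\notin[0,1]$ whenever $\alpha s$ and $\beta t$ are both at distance less than $\tau/2$ from the appropriate ends of their ranges. Hence
\[
P\ge\min\Big\{1,\frac{\tau}{2|\alpha|}\Big\}\min\Big\{1,\frac{\tau}{2|\beta|}\Big\}\ge c\,\tau ,
\]
with $c$ independent of $K$. It remains to choose $K\ge5\kappa/c$.
\end{proof}

We can now define the calibration. Set
\[
g(t):=1-k(\ep)k(0)-\ep\,\Gamma(t/\ep)\qquad\textrm{for }t\in\R .
\]
From now on $F$ is the $\frac12$-periodic Lipschitz function such that $F(0)=0$, $F'=g$ on $(0,\ep)$, and $F$ is affine on $[\ep,\frac12]$. For small $\ep$ we have
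\begin{equation}\label{gbounds}
|g-\tfrac23|\le C\ep\ \textrm{ on }\R,\qquad g\le\tfrac23-\tfrac\kappa2\ep\ \textrm{ on }[0,\ep],\qquad F'\le g\ \textrm{ on }[-\tfrac14,\tfrac14].
\end{equation}
In particular $F$ satisfies \eqref{class} with $I=[0,\ep]$.

Let $v^0[F]$ be the field associated with $X_\ep$. Here $\chi\equiv1$, so the sides carry no divergence. On a shift rhombus $u_d$ is uniformly distributed in $[0,\ep]$, and the mean of $F'(u_d)$ is $1-k(\ep)k(0)$. On the other rhombi $A=w=0$. Lemma \ref{lem:rhombus} then gives
\begin{equation}\label{equality}
\Div v^0[F](Q)=w(Q)\qquad\textrm{for every rhombus }Q\textrm{ of }X_\ep .
\end{equation}

\begin{lemma}\label{lem:calib}
Let $X$ be a saturated packing and set $E(T):=\Div v[F](\hat T)-W(T)$. Every triangle with $E(T)>0$ is critical. Moreover, for every finite family $\F$ of triangles,
\begin{equation}\label{calib}
\sum_{T\in\F}E(T)\le C\,\#\{T\in\F\,:\,E(T)>0\textrm{ and the partner of }T\textrm{ is not in }\F\}.
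\end{equation}
\end{lemma}
\begin{proof}
The first statement follows from Lemma \ref{lem:crit}(i). Let $T$ be critical, with partner $T'$. We use the liftings \eqref{K0} and define $D:=w-\langle g\rangle A$ on $T$ and on $T^*$. By Lemma \ref{lem:crit}(ii) and \eqref{gbounds}, $E(T)\le-D(T)$.

We claim that $D(T)\ge D(T^*)$. By \eqref{lin},
\[
D=\tfrac{\sqrt3}{6}(\sigma_a+\sigma_b)+\mathcal N+\mathcal R,\qquad\textrm{where }\mathcal R:=\langle\tfrac23-g\rangle A .
\]
Let $\Theta(t):=\int_0^t(\frac23-g)$, which is $C\ep$-Lipschitz. By the divergence theorem, $\mathcal R$ is the sum over the three sides of the flux \eqref{sideflux} times the mean of $\Theta(u_d)$ on that side. Hence, if the base and the values of $u_d$ on it are kept fixed, $\mathcal R$ is a $C\ep$-Lipschitz function of $G$ for $|G-\Id|\le C\ep$. The same is true of $\mathcal N$, by \eqref{N}. Using \eqref{star}, we get
\[
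D(T)-D(T^*)\ge\big(\tfrac{\sqrt3}{6}-C\ep\big)(\sigma_a+\sigma_b)\ge0 ,
\]
as claimed. By \eqref{Asigma}, \eqref{N} and \eqref{gbounds} we also have $D(T^*)\ge-C\ep\,\sigma(T^*)$. Since the base of $T^*$ is a side of $T'$, it follows that
\begin{equation}\label{single}
E(T)\le-D(T^*)\le C\ep\,\sigma(T')\le\tfrac1{12}W(T').
\end{equation}

Assume now that $T'$ is critical as well. Then $T$ is its partner, and the liftings agree on the common side. The set $Q:=T^*\cup(T')^*$ is a rhombus as in Lemma \ref{lem:rhombus}, with $s=\ep\alpha$ and $t=\ep\beta$. Let $\ep y$ be the value of $u_d$ at its lowest vertex. By \eqref{K0}, $|y|,|\alpha|,|\beta|\le K_0$. Denoting by $J$ the left-hand side of \eqref{profile}, we have
\begin{equation}\label{pairD}
D(T^*)+D((T')^*)=A(Q)\,\big[\ep J-k(s)k(t)+k(\ep)k(0)\big].
\end{equation}
Here $A(Q)\ge0$, by Lemma \ref{lem:rhombus} and because $w(Q)\ge0$. The function $k(s)k(t)-\kappa(s+t)$ has gradient of size at most $C\ep$ on $[-K_0\ep,K_0\ep]^2$, and it takes the same value at $(\ep,0)$ and at $(0,\ep)$. Comparing with the nearer of these two points, we find
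\[
k(s)k(t)-k(\ep)k(0)\le\ep\kappa(\alpha+\beta-1)+C\ep^2\big(|\alpha+\beta-1|+\min\{|\alpha|,|\beta|\}\big).
\]
By Lemma \ref{lem:profile}, the bracket in \eqref{pairD} is nonnegative for small $\ep$. Therefore
\begin{equation}\label{pair}
E(T)+E(T')\le0 .
\end{equation}

We finally sum over $\F$. Pairs of critical partners contained in $\F$ contribute at most $0$, by \eqref{pair}. A non-critical $T'\in\F$ satisfies $E(T')\le-\frac14W(T')$ and is the partner of at most three critical triangles. By \eqref{single} it compensates all of them. The remaining critical triangles have their partner outside $\F$, and each contributes at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:single}]
Suppose that $X$ is an $n$-competitor for $X_\ep$, for some $n$, and let $\Omega$ be as in \eqref{count}. The sides on $\partial\Omega$ have labels $\pm a,\pm b$. Hence the partner of a critical triangle of $\Omega$ lies in $\Omega$. The field $v[F]-v^0[F]$ has compact support in the interior of $\Omega$. By \eqref{equality} and \eqref{calib},
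\[
\sum_{Q\subset\Omega}w(Q)=\Div v^0[F](\Omega)=\Div v[F](\Omega)\le\sum_{T\subset\Omega}W(T),
\]
which contradicts \eqref{count}.
\end{proof}

\section{The periodic array of shift defects}
In this section we pass to infinitely many parallel defects and determine the order of $\pi/\sqrt{12}-\Delta_n$.

\subsection{Description of the problem}
For $L\in\N$ we define
\[
X_{\ep,L}:=\{pa+qb+\lfloor q/L\rfloor\,j\,:\,p,q\in\Z\}.
\]
The rows with $mL\le q<(m+1)L$ form the {\it $m$-th grain}. This is a strip of the lattice $\Lambda+mj$, on which $u_d=m\ep$. Consecutive grains are separated by a row of shift rhombi. The density of $X_{\ep,L}$ is
\begin{equation}\label{density}
\frac{\pi}{\sqrt{12}}\Big(1+\frac{j\cdot\nu}{hL}\Big)^{-1}.
\end{equation}
The discussion of Subsection \ref{sub:descr}, including \eqref{count}, applies without changes to $X^0=X_{\ep,L}$.

The defect between the grains $m-1$ and $m$ is calibrated by $F_m(t):=F(t-(m-1)\ep)$. Inside the grains we use two other functions, for which the inequality of Lemma \ref{lem:calib} is strict. Let $H^-_m$ and $H^+_m$ be the continuous $\frac12$-periodic functions that coincide on $[m\ep-\ep^2,m\ep+\ep^2]$ with $F_m$ and $F_{m+1}$, respectively, and are affine on the rest of the period. Setting $f:=F(\ep)$, we have
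\begin{equation}\label{Hvalues}
H^-_m(m\ep)=f,\qquad H_m^+(m\ep)=0 .
\end{equation}

\begin{lemma}\label{lem:strict}
For every saturated packing and every triangle $T$,
\[
\Div v[H_m^\pm](\hat T)\le\big(1-\tfrac\kappa2\ep\big)W(T).
\]
\end{lemma}
\begin{proof}
The functions $H^\pm_m$ satisfy \eqref{class} with $r=\ep^2$, and their derivative is at most $\frac23-\frac\kappa2\ep$ by \eqref{gbounds}. If $T$ is not critical, we apply Lemma \ref{lem:crit}(i). If it is critical, then $|G_T-\Id|\le C\ep^2$, and \eqref{lin} and \eqref{N} give $0<A(T)\le(\frac32+C\ep^2)w(T)$. We conclude by Lemma \ref{lem:crit}(ii).
\end{proof}

\subsection{Rigidity}
Let $X$ be a saturated packing. We measure its distance from $\Lambda$ by the functions
\[
\phi_e:=\chi_T\|u_e\|+1-\chi_T\quad\textrm{on each triangle }T,\qquad\qquad \phi:=\phi_a+\phi_b+\phi_d .
\]
They vanish on the unit triangles of $\Lambda$. Since $u_d=u_a+u_b$, each $\phi_e$ is at most the sum of the other two.

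We shall need the pointwise estimate
\begin{equation}\label{pointwise}
\sup_T\phi+|\chi_Tz_d-d|\le C\int_T\phi\ud x\qquad\textrm{for every triangle }T.
\end{equation}
This is trivial if $\chi_T\le\frac12$. Otherwise, let $\omega$ be the oscillation of $u_e$ on $T$. If $\omega>0$, the set where $\|u_e\|\le\omega/10$ fills at most two fifths of $T$. Hence $\omega\le C\int_T\phi\ud x$. As $|z_d-d|\le C|\nabla u|$, estimate \eqref{pointwise} follows.

\begin{theorem}\label{teo:rig}
There is $c_*>0$ with the following property. Let $S:=\{x\,:\,|x\cdot\nu-t_0|<s\}$. Assume that the triangles which meet $S$ and are not unit triangles of $\Lambda$ have total area at most $c_*s^2$. Then
\[
\Big(\int_S\phi^2\ud x\Big)^{1/2}\le C\,\Sigma,\qquad\textrm{where }\Sigma:=\sum_{T\cap S\ne\emptyset}\sigma(T).
\]
\end{theorem}

The proof uses the following interaction estimate.

\begin{lemma}\label{lem:inter}
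Let $v,v'$ be bounded, compactly supported vector fields on $\R^2$, with $v_2\ge0$ and $v_2'\ge0$, whose divergences are finite measures. Then
\[
\Big|\int_{\R^2}v\wedge v'\ud x\Big|\le2\,|\Div v|(\R^2)\,|\Div v'|(\R^2).
\]
\end{lemma}
\begin{proof}
By mollification we may assume that the fields are smooth. By the divergence theorem on a half-plane, $\int_\R v_2\ud x_1\le|\Div v|(\R^2)$ for every $x_2$, and likewise for $v'$. Set
\[
\Psi(x):=\int_{-\infty}^{x_1}v_2(t,x_2)\ud t,\qquad Z(x):=\int_{-\infty}^{x_1}\Div v(t,x_2)\ud t .
\]
Then $\nabla\Psi=(v_2,Z-v_1)$, and an integration by parts gives
\[
\int_{\R^2}v\wedge v'\ud x=\int_{\R^2}Z\,v_2'\ud x+\int_{\R^2}\Psi\Div v'\ud x .
\]
We have $0\le\Psi\le|\Div v|(\R^2)$ and $\int_\R\sup_{x_1}|Z|\ud x_2\le|\Div v|(\R^2)$. Hence each of the two integrals is bounded by the product of the total variations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:rig}]
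For $e\in\{a,b,d\}$ define $V_e:=\chi_T\|u_e\|\,z_e+(1-\chi_T)\,e$ on each triangle $T$. These fields have bounded support in $S$. By \eqref{div}, \eqref{jumpchi} and the choice of $\delta$,
\begin{equation}\label{Ve}
|\Div V_e|(S)\le C\Sigma,\qquad |V_e-\phi_e\,e|\le\tfrac1{100}\phi_e .
\end{equation}
Set $B:=\Sigma+\frac1s\int_S\phi\ud x$.

Let $e\in\{b,d\}$. The flux of $V_e$ through the line $\{x\cdot\nu=t\}$ is comparable with the integral of $\phi_e$ over that line. As a function of $t\in(t_0-s,t_0+s)$, this flux has total variation at most $C\Sigma$ and mean at most $CB$. Since $\phi_a\le\phi_b+\phi_d$, we deduce that
\[
\int_{\{x\cdot\nu=t\}}\phi\ud\mathcal H^1\le CB\qquad\textrm{for a.e. }t\in(t_0-s,t_0+s).
\]
Thus, for a.e.\ $s'<s$, the three fields $V_e$, set equal to zero outside $S':=\{|x\cdot\nu-t_0|<s'\}$, have divergence of total variation at most $CB$.

By \eqref{Ve} their second components are nonnegative. Moreover, for $e\ne e'$, the function $V_e\wedge V_{e'}$ has the sign of $e\wedge e'$ and modulus at least $\frac12\phi_e\phi_{e'}$. Lemma \ref{lem:inter} yields
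\[
\int_{S'}\phi_e\phi_{e'}\ud x\le CB^2 .
\]
The second largest of $\phi_a,\phi_b,\phi_d$ is at least half of the largest, so that $\phi^2\le C\sum_{e\ne e'}\phi_e\phi_{e'}$. Letting $s'\to s$ and using the Cauchy--Schwarz inequality on the support of $\phi$, we get
\[
\Big(\int_S\phi^2\ud x\Big)^{1/2}\le CB\le C\Sigma+C\sqrt{c_*}\,\Big(\int_S\phi^2\ud x\Big)^{1/2}.
\]
The last term can be absorbed if $c_*$ is small.
\end{proof}

\subsection{The main result for saturated packings}
We have now all the tools to prove our main result.

\begin{theorem}\label{teo:main}
The following statements hold.
\begin{itemize}
\item[(i)] For every sufficiently small $\ep>0$ there is $c_\ep>0$ such that $X_{\ep,L}$ is $n$-saturated whenever $1\le n\le c_\ep L^2$.
\item[(ii)] There are $c,C>0$ such that, for every $n\ge1$,
\[
\frac{c}{\sqrt n}\le\frac{\pi}{\sqrt{12}}-\Delta_n\le\frac{C}{\sqrt n}.
\]
\end{itemize}
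\end{theorem}
\begin{proof}
We first prove (i). We fix $\ep$ and assume that $n/L^2$ is as small as needed in terms of $\ep$; in particular $L$ is large. Suppose that $X$ is an $n$-competitor for $X^0=X_{\ep,L}$, and let $\Omega$ be as in \eqref{count}.

\vskip5pt
{\it Step 1: choice of the cuts.} Let $\{x\cdot\nu=t_m\}$ be the middle line of the $m$-th grain, and set $S_m(s):=\{|x\cdot\nu-t_m|<s\}$. For $s\le L/3$, every triangle of $X$ that meets $S_m(s)$ is either new or a unit triangle of $\Lambda+mj$. Let $\phi^m$ be defined as $\phi$, with $u-mj$ in place of $u$. We call a triangle contained in $S_m(L/3)$ {\it large} if $\phi^m>\ep^2/2$ somewhere on it. Large triangles are new, and by \eqref{pointwise} each of them satisfies $\int_T(\phi^m)^2\ud x\ge c\,\ep^4$. On a triangle of $S_m(L/3)$ that is not large we have
\begin{equation}\label{notlarge}
\chi_T\ge\tfrac12,\qquad\|u_d-m\ep\|\le\ep^2 .
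\end{equation}

Let $N_m(s)$ be the number of large triangles contained in $S_m(s)$, and let $\Sigma_m(s)$ be the total stretch of the triangles meeting $S_m(s)$. We apply Theorem \ref{teo:rig} to $X-mj$. Since the new triangles have total area at most $Cn$, we obtain, for $L/10\le s\le L/3$,
\begin{equation}\label{rigm}
\sqrt{N_m(s)}\le C_\ep\,\Sigma_m(s),\qquad\int_{S_m(s)}\phi^m\ud x\le C\sqrt n\;\Sigma_m(s).
\end{equation}

Let $\theta\in(0,1)$ be a constant, depending only on $\ep$, to be fixed below. We claim that there is $s_m\in[L/8,L/4]$ such that $\partial S_m(s_m)$ contains no point of $X$ and
\begin{equation}\label{goodcut}
N_m(s_m+10)-N_m(s_m-10)\le\theta\sqrt{N_m(s_m-10)} .
\end{equation}
Choose $\bar s\in[L/8,L/8+1]$ such that none of the sets $\partial S_m(\bar s+20i)$, $i\ge0$, meets $X$. If the claim is false, the integers $y_i:=N_m(\bar s+20i-10)$ satisfy $y_{i+1}>y_i+\theta\sqrt{y_i}$ for all $0\le i\le cL$. Then $y_1\ge1$, and $\sqrt{y_{i+1}}\ge\sqrt{y_i}+\theta/3$ for $1\le i\le cL$. Hence there are at least $c\,\theta^2L^2$ large triangles. This is impossible if $n/L^2$ is small, since there are at most $Cn$ new triangles. The claim follows.

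We set $S_m:=S_m(s_m)$ and $\Sigma_m:=\Sigma_m(s_m-10)$, and we call {\it cuts} the lines bounding the strips $S_m$.

\vskip5pt
{\it Step 2: the glued field.} Let $Z_m$ be the open strip between $S_{m-1}$ and $S_m$. Let $\zeta_m:\R^2\to[0,1]$ be a function of $x\cdot\nu$ with $|\nabla\zeta_m|\le C/L$, equal to $1$ for $x\cdot\nu\le t_m-L/20$ and to $0$ for $x\cdot\nu\ge t_m+L/20$. We define
\[
v:=\begin{cases}
v[F_m]+(m-1)f\,d&\textrm{in }Z_m,\\[2pt]
\zeta_m\big(v[H_m^-]+(m-1)f\,d\big)+(1-\zeta_m)\big(v[H_m^+]+mf\,d\big)&\textrm{in }S_m .
\end{cases}
\]
Let $v^0$ be given by the same formula, with the same cuts, for the packing $X^0$. By \eqref{Hvalues}, $v^0=mf\,d$ in the $m$-th grain. By \eqref{equality}, $\Div v^0(Q)=w(Q)$ for every rhombus $Q$ of $X^0$, and neither the sides nor the cuts carry divergence. The field $v-v^0$ has compact support in the interior of $\Omega$. Setting $E(T):=\Div v(\hat T)-W(T)$, we deduce from \eqref{count} that
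\begin{equation}\label{contra}
\sum_{T\subset\Omega}E(T)=\sum_{Q\subset\Omega}w(Q)-\sum_{T\subset\Omega}W(T)\ge h .
\end{equation}
We show in the next two steps that this sum is nonpositive.

\vskip5pt
{\it Step 3: the triangles not contained in the strips $S_m$.} Let $T$ be within distance $4$ of the lower boundary of $S_m$. If $T$ is not large, then $F_m(u_d)=H^-_m(u_d)$ on $T$ and on its sides, by \eqref{notlarge}. Therefore $\Div v(\hat T)=\Div v[H_m^-](\hat T)$, and $E(T)\le0$ by Lemma \ref{lem:strict}. If $T$ is large, then $E(T)\le C$, because of \eqref{div} and because the jump of $v$ across the cut is bounded. The same conclusions hold near the upper boundary, with $F_{m+1}$ and $H_m^+$.

We apply Lemma \ref{lem:calib}, translated by $(m-1)j$, to the family of the triangles contained in $Z_m\cap\Omega$. The partner of a critical triangle of $\Omega$ lies in $\Omega$. Hence a triangle counted on the right-hand side of \eqref{calib} has a partner that meets a cut. It is then within distance $4$ of that cut, and it is large because $E(T)>0$.

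It follows that the triangles of $\Omega$ which lie in the strips $Z_m$ or meet a cut contribute to \eqref{contra} at most
\begin{equation}\label{outer}
C\sum_m\big(N_m(s_m+10)-N_m(s_m-10)\big)\le C_\ep\,\theta\sum_m\Sigma_m .
\end{equation}
Here we have used \eqref{goodcut} and \eqref{rigm}, and $C_\ep$ does not depend on $\theta$.

\vskip5pt
{\it Step 4: the triangles contained in $S_m$.} In $S_m$ we have
\[
\Div v=\zeta_m\Div v[H^-_m]+(1-\zeta_m)\Div v[H^+_m]+\nabla\zeta_m\cdot\big(v[H_m^-]-v[H_m^+]-f\,d\big).
\]
On each $\hat T$ we replace $\zeta_m$ by its value at one point. By \eqref{div}, this changes the first two terms by at most $C\sigma(T)/L$. In view of Lemmas \ref{lem:strict} and \ref{lem:W}, for large $L$ their sum on $\hat T$ is at most $W(T)-c\,\ep\,\sigma(T)$.

For the last term, \eqref{Hvalues} and \eqref{pointwise} give, on $T$,
\[
\big|v[H_m^-]-v[H_m^+]-f\,d\big|\le C\chi_T\|u_d-m\ep\|+f\,|\chi_Tz_d-d|\le C\int_T\phi^m\ud x .
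\]
The triangles on which $\nabla\zeta_m$ does not vanish lie in $S_m(L/10)$. The triangles of positive stretch that meet $S_m(s_m-10)$ are new, and so they lie in $S_m\cap\Omega$. By \eqref{rigm},
\begin{equation}\label{inner}
\sum_{T\subset S_m\cap\Omega}E(T)\le-c\,\ep\,\Sigma_m+\frac CL\int_{S_m(L/10)}\phi^m\ud x\le\Big(-c\,\ep+\frac{C\sqrt n}{L}\Big)\Sigma_m .
\end{equation}

Adding \eqref{outer} and \eqref{inner}, we find
\[
\sum_{T\subset\Omega}E(T)\le\Big(C_\ep\,\theta+\frac{C\sqrt n}{L}-c\,\ep\Big)\sum_m\Sigma_m .
\]
The right-hand side is nonpositive if we choose first $\theta$ and then $n/L^2$ small enough. This contradicts \eqref{contra} and proves (i).

\vskip5pt
We turn to (ii). Fix one value of $\ep$ for which (i) holds, and let $L:=\lceil\sqrt{n/c_\ep}\,\rceil$. Then $X_{\ep,L}$ is $n$-saturated, and the first inequality follows from \eqref{density}.

The second inequality is obtained as in \cite[Section 6]{FKK}; we recall the argument. We may assume that $n$ is large. Let $X$ be $n$-saturated, and consider a half-open square of side $r:=\sqrt n/2$. It contains fewer than $n$ points of $X$. We may replace them by the points of $\Lambda$ in the concentric square of side $r-2$. This cannot increase their number, because an $n$-saturated packing is $n'$-saturated for every $n'\le n$. Hence each such square contains at least $r^2/h-Cr$ points of $X$. Tiling the plane by these squares, we conclude that the lower density of $X$ is at least $\pi/\sqrt{12}-C/r$.
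\end{proof}

\begin{remark}
The range of $n$ in Theorem \ref{teo:main}(i) is optimal up to the constant. Indeed, by \eqref{density} and the second inequality in (ii), the packing $X_{\ep,L}$ is not $n$-saturated for $n\ge C_\ep L^2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ABDM} Alberti, G., Bouchitt\'e, G., Dal Maso, G.: The calibration method for the Mumford--Shah functional and free-discontinuity problems. {\it Calc. Var. Partial Differential Equations} {\bf 16} (2003), 299--333.

\bibitem{Bo} Bony, J.-M.: Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace. {\it Journ\'ees \'Equations aux D\'eriv\'ees Partielles} (1987).

\bibitem{Bow} Bowen, L.: On the existence of completely saturated packings and completely reduced coverings. {\it Geom. Dedicata} {\bf 98} (2003), 211--226.

\bibitem{CW} Chang, H.-C., Wang, L.-C.: A simple proof of Thue's theorem on circle packing. {\it Preprint} (2010), arXiv:1009.4322.

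\bibitem{CD} Connelly, R., Dickinson, W.: Periodic planar disc packings. {\it Philos. Trans. R. Soc. A} {\bf 372} (2014), 20120039.

\bibitem{FKK} Fejes T\'oth, G., Kuperberg, G., Kuperberg, W.: Highly saturated packings and reduced coverings. {\it Monatsh. Math.} {\bf 125} (1998), 127--145.

\bibitem{Fu} F\"uredi, Z.: The densest packing of equal circles into a parallel strip. {\it Discrete Comput. Geom.} {\bf 6} (1991), 95--106.

\bibitem{Gl} Glimm, J.: Solutions in the large for nonlinear hyperbolic systems of equations. {\it Comm. Pure Appl. Math.} {\bf 18} (1965), 697--715.

\bibitem{Ku} Kuperberg, G.: Notions of denseness. {\it Geom. Topol.} {\bf 4} (2000), 277--292.

\bibitem{KKK} Kuperberg, G., Kuperberg, K., Kuperberg, W.: Lattice packings with gap defects are not completely saturated. {\it Beitr\"age Algebra Geom.} {\bf 45} (2004), 267--273.

\bibitem{Po} Pogorelov, A.V.: {\it Extrinsic Geometry of Convex Surfaces}, Translations of Mathematical Monographs, vol. 35, American Mathematical Society, Providence (RI), 1973.

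\bibitem{Se} Serre, D.: Divergence-free positive symmetric tensors and fluid dynamics. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35} (2018), 1209--1234.

\bibitem{St} Strauss, M.J.: Variations of Korn's and Sobolev's inequalities. In {\it Partial Differential Equations}, Proc. Sympos. Pure Math., vol. 23, 207--214. American Mathematical Society, 1973.
\end{thebibliography}
\end{document}
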